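# Dressing islands to their radiation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reconstructing an entanglement island requires gauge-invariant operators supported in the entanglement wedge of the Hawking radiation. These are known to exist to all orders in perturbation theory when the background has no isometries. That condition fails for eternal black holes, and holds only marginally at late times inside evaporating ones. We remove it for static, spherically symmetric black holes that radiate a free bosonic field, without using a graviton mass or adding an observer. The cross-correlation between the interior field and radiation collected for a time $L$ defines a reference frame for all the isometries. At leading order in $G$, dressing to this frame preserves the operator algebra exactly, violates the Gauss laws by an amount exponentially small in $L$, and changes the action of an operator by $O(L^{-1/2})$. The dressing extends to diffeomorphism-invariant observables at all orders in $G$. We prove that the error cannot decay faster, and that it cannot decay at all unless the radiation is used. For the eternal black hole in Jackiw–Teitelboim gravity we determine the optimal time resolution, including its coefficient: it is $\beta/(2\sqrt{S_{\rm rad}})$, where $S_{\rm rad}$ is the thermal entropy of the radiation used.

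## 1 Introduction

Each quantum of Hawking radiation is entangled with a partner behind the horizon [1]. Once this entanglement exceeds the Bekenstein–Hawking entropy, the entanglement wedge of the radiation $R$ acquires an island $I$ covering most of the interior [2, 3]. Entanglement wedge reconstruction then says that an operator supported in $I\cup R$ can be represented on $R$ alone.

This has content only if there are gauge-invariant operators with such support. It was argued in [4] that, when the graviton is massless, a Gauss law makes every excitation of the island visible from outside. Antonini, Chen, Maxfield and Penington (ACMP) [5] answered that any matter operator can be dressed within a compact region, to all orders in $G$, provided that the background has no isometries there. See also [6, 7].

Black hole interiors, however, are very symmetric. The eternal black hole in equilibrium with a bath [8] has an exact Killing vector, so the result of [5] does not apply to it. In an evaporating black hole, time translation is broken by the collapsing star and by the slow loss of mass. But ACMP estimate that, by the Page time, the position of an operator dressed to the star fluctuates by $O(G^{-1/2})$. Dressing to the mass loss works only for operators smeared over at least the inverse temperature $\beta$. Otherwise one must change the state by sending in a laboratory. ACMP suggested that an operator might instead be located relative to the partner of a Hawking quantum, and left this as an open problem (Section 4.6 of [5]).

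In this paper we solve that problem. Using many Hawking pairs at once, we fix both the time translation and the rotations, with a resolution parametrically finer than $\beta$. After reviewing the setup in Section 2, we obtain three results.

In Section 3 we construct the reference frame and the dressed operators at order $G^0$, where the obstruction from isometries arises. The dressing is an exact $*$-homomorphism. If it uses radiation emitted over a time $L$, it satisfies the Gauss laws up to errors $e^{-cL/\beta}$ on all states with up to $cL/\beta$ excitations. On states with $O(1)$ excitations it moves an operator by only $O(\beta\sqrt{\beta/L})$.

In Section 4 we extend the frame to a system of relational coordinates. This gives diffeomorphism-invariant matter and graviton observables, supported in $I\cup R$, to all orders in $G$. The bounds on the coefficients do not depend on the age of the black hole. As in [5], this part is a statement about formal perturbation theory. A linear operator that it requires is constructed in Appendix A.

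In Section 5 we prove a lower bound on the error of any dressing whatsoever. It shows that the rate $L^{-1/2}$ is optimal and that the radiation cannot be dispensed with. For the eternal black hole of [8], our construction also comes arbitrarily close to the optimal coefficient.

The idea of dressing to the radiation predates [5]. Bahiru, Belin, Papadodimas, Sarosi and Vardian proposed it in Section 7.4 of [9], using a projector onto a code subspace of the whole system. Geng [10] dresses operators with a Goldstone vector field associated with the graviton mass induced by a bath, and has argued that the underlying symmetry breaking is a property of the entangled state [11]. Our frame differs in being an explicit function of fields in $I\cup R$, with proven and optimal errors, and it needs no bath.

Several of our tools are borrowed. Maximising a cross-correlation is the standard way to estimate a time delay [12], and resembles the choice of collective coordinates for a soliton [13]. That a sharp reference frame gives a homomorphism is known from [14]. Perturbative relational observables are developed in [15, 16]. Our lower bound adapts Ozawa's form of the Wigner–Araki–Yanase argument [17].

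## 2 Background and review

In this section we recall why isometries obstruct dressing, and collect the facts about Hawking pairs that we need. We use the following conventions.

**Support.** An operator is supported in $I\cup R$ if it is built from fields in a compact part of the domain of dependence of $I$, together with operators on the radiation. The radiation is in a bath or at null infinity, so diffeomorphisms of the island do not act on it.

**Gauge invariance.** As in [5], we require invariance under diffeomorphisms of the fields in the island, including those that do not vanish at its edge. This is what makes an operator commute with the black hole's charges as measured from outside.

**Units.** We set $\beta=1$ until Section 5.2, so $G\sim 1/S_{BH}$. The letters $c$ and $C$ denote positive constants that do not depend on $L$, on the operator being dressed, or on the excited state.

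### 2.1 Isometries and Gauss laws

Write $g=g_0+\kappa h$ with $\kappa=\sqrt G$. If there is a dilaton, we include it in $g$. The diffeomorphism generated by $\kappa\xi$ acts on the graviton and on a matter field as
$$\delta h=\mathcal L_\xi g_0+\kappa\mathcal L_\xi h,\qquad \delta\phi=\kappa\mathcal L_\xi\phi. \tag{2.1}$$
Normally one cancels the variation of a matter operator by adding a term linear in $h$. This is impossible when $\mathcal L_\xi g_0=0$, so the operator must already be invariant under each isometry at order $\kappa^0$. This is the Gauss law of [4], in the form given in [5] following [18].

We consider a static black hole with a non-degenerate horizon,
$$ds^2=-F(r)dt^2+\frac{dr^2}{F(r)}+r^2d\Omega_{d-1}^2. \tag{2.2}$$
We assume that on each slab $t_1\le t\le t_2$, $r_1\le r\le r_2$, its Killing vectors are those of $K=\mathbb R\times SO(d)$, as for Schwarzschild. In Jackiw–Teitelboim (JT) gravity, $d=1$ and $K=\mathbb R$, because a symmetry must also preserve the dilaton.

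For $k\in K$, let $O_k$ be the operator $O$ moved by $k$, so that $\phi(x)_k=\phi(kx)$. Let $\alpha_\gamma$ be the substitution that moves all interior fields by $\gamma\in K$ and leaves the radiation alone. The Gauss laws require invariance under $\alpha_\gamma$ for $\gamma$ near the identity.

### 2.2 Hawking pairs

Fix a surface $\Sigma=\{r=r_0\}$ behind the horizon. It is a spacelike cylinder preserved by $K$, and the partners of radiation emitted at retarded time $u$ cross it near $t=u$. After the Page time, the island contains a stretch of $\Sigma$ of length $O(1/G)$, and $R$ contains the corresponding radiation [2, 3, 8]. We take $0\le t\le L$ to lie well inside this stretch.

We assume that the matter includes a free boson $\phi$. The remaining matter is arbitrary, but decouples from $\phi$ at $G=0$. We use a single multiplet of real partial waves with $\ell\geq1$, or the field itself if $d=1$. It obeys
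$$(\partial_t^2-\partial_{r_*}^2+\mathcal V)\phi_\ell=0, \tag{2.3}$$
where the real potential $\mathcal V$ decays exponentially in the tortoise coordinate $r_*$ at the horizon. We assume that this wave can escape, meaning that its transmission amplitude is non-zero at almost every frequency. Examples are a massless scalar or the magnetic dipole modes of the photon on asymptotically flat Schwarzschild, and a massless scalar in the setup of [8].

Let $a^{\rm up}$ describe outgoing modes just outside the horizon, $\tilde a$ their partners, and $a^{\rm in}$ modes arriving from far away. The modes that escape and those that fall in are
$$a^{\rm out}=\mathsf t\,a^{\rm up}+\mathsf r'a^{\rm in},\qquad a^{\rm dn}=\mathsf r\,a^{\rm up}+\mathsf t'a^{\rm in}, \tag{2.4}$$
with a unitary scattering matrix. The background state $\Omega$ is Gaussian and $K$-invariant. Omitting delta functions, its correlations are [1, 19]
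$$\langle a^{{\rm up}\dagger}a^{\rm up}\rangle=\langle\tilde a^\dagger\tilde a\rangle=n,\qquad\langle a^{\rm up}\tilde a\rangle=\sqrt{n(n+1)},\qquad\langle a^{{\rm in}\dagger}a^{\rm in}\rangle=n_{\rm in}. \tag{2.5}$$
Here $n=(e^\omega-1)^{-1}$, with $n_{\rm in}=0$ in the Unruh state and $n_{\rm in}=n$ in the Hartle–Hawking state.

The multiplet on $\Sigma$ and the radiated multiplet are
$$\begin{aligned}\phi_\Sigma(t)&=\int_0^\infty\frac{d\omega}{\sqrt{4\pi\omega}}\left(e_\omega a^{\rm dn}_\omega+\bar e_\omega\tilde a^\dagger_\omega\right)e^{-i\omega t}+{\rm h.c.},\\ \phi_R(u)&=\int_0^\infty\frac{d\omega}{\sqrt{4\pi\omega}}\,a^{\rm out}_\omega e^{-i\omega u}+{\rm h.c.}\end{aligned} \tag{2.6}$$
The number $e_\omega$ is the value at $r_0$ of the interior radial solution that behaves as $e^{-i\omega r_*}$ at the horizon. It is non-zero for $\omega>0$, since this solution and its conjugate have non-zero Wronskian. It is also bounded uniformly in $\omega$: iterating the Volterra equation gives $|e_\omega|\le\exp\int (r_*(r_0)-r_*)|\mathcal V|\,dr_*$, with the integral running from the horizon to $\Sigma$.

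Using $\bar{\mathsf t}\mathsf r+\bar{\mathsf r}'\mathsf t'=0$, we find
$$\langle\phi_\Sigma(t)\phi_R(u)^T\rangle=\mathbb 1\int_0^\infty\frac{d\omega}{4\pi\omega}\chi(\omega)e^{-i\omega(t-u)}+{\rm c.c.},\qquad \chi=\bar{\mathsf t}\left[\bar e_\omega\sqrt{n(n+1)}+e_\omega\mathsf r\,(n-n_{\rm in})\right]. \tag{2.7}$$
Three consequences of these formulae will be used.

1. The operators $\phi_\Sigma(t)$ commute with each other and with $\phi_R(u)$.
2. The spectral densities of $\phi_\Sigma$ and $\phi_R$ are at most $C(1+n(|\omega|))/|\omega|$.
3. For almost every $\omega$, we have $|\chi|\ge|\mathsf t\,e_\omega|\big(\sqrt{n(n+1)}-n\big)>0$.

## 3 A reference frame from Hawking pairs

In this section we dress operators so that they satisfy all the Gauss laws. We work at order $G^0$, but make no expansion in $1/L$.

### 3.1 Why should the radiation be a good clock?

Suppose that we measure the field on $\Sigma$ and also record the radiation. Each record is stationary noise and singles out no time or direction. Because of (2.7), however, one is a noisy copy of the other. If we slide and rotate the first against the second, their overlap has a peak of height $O(L)$, with fluctuations of size $O(\sqrt L)$. The peak therefore defines a position and an orientation on $\Sigma$ to accuracy $L^{-1/2}$.

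It matters that the Killing vectors are spacelike in the interior. The overlaps for all possible shifts and rotations then commute, so the location of the peak is an observable with no ordering ambiguity.

### 3.2 Formulating the problem

Choose real functions $f_1,f_2\in C_c^\infty(\mathbb R)$ with vanishing integrals, and set
$$x(t)=\int dt'f_1(t'-t)\phi_\Sigma(t'),\qquad y(u)=\int du'f_2(u'-u)\phi_R(u'). \tag{3.1}$$
The Fourier transforms $\hat f_1,\hat f_2$ vanish at $\omega=0$. By property 2, the spectral densities of $x$, $y$ and all their derivatives are therefore bounded and rapidly decreasing.

We have $\langle x(u+s)y(u)^T\rangle=b(s)\mathbb 1$, where
$$b(s)=\int_{-\infty}^\infty\frac{d\omega}{4\pi|\omega|}\,\hat f_1\,\overline{\hat f_2}\,\chi\,e^{-i\omega s},\qquad\chi(-\omega)=\overline{\chi(\omega)}. \tag{3.2}$$
Fix $f_2\ne0$. Then $b(0)$, $b'(0)$ and $b''(0)$ are linearly independent functionals of $f_1$. Indeed, a relation between them would make a non-zero polynomial times $\overline{\hat f_2}\chi$ vanish, contradicting property 3 and the analyticity of $\hat f_2$. We can thus choose $f_1$ so that
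$$b(0)>0,\qquad b'(0)=0,\qquad b''(0)<0. \tag{3.3}$$

To obtain commuting radiation operators, sample $y$ at a spacing $T$ larger than the diameter of the support of $f_2$. Take $L$ to be a multiple of $T$, and let $d\mu=T\sum_{j=1}^{L/T}\delta(u-jT)du$. If the $y(u)$ all commute, as they will in Section 5.2, we may instead take $d\mu=du$ on $[0,L]$.

For $k=(s,\Theta)\in K$, define the overlap
$$\mathcal C(k)=\frac1L\int d\mu(u)\;x(u+s)\cdot D(\Theta)y(u)=\int_\Sigma J\,k^*\phi. \tag{3.4}$$
Here $D$ is the representation of $SO(d)$ on the multiplet. The second equality defines the template $J$, a compactly supported density on $\Sigma$ that is linear in the radiation.

The mean overlap is $\bar{\mathcal C}(k)=b(s)\operatorname{tr}D(\Theta)$. Each non-zero rotation generator is represented by a non-zero antisymmetric matrix $X$, so $\operatorname{tr}X=0$ and $\operatorname{tr}X^2<0$. Together with (3.3), this shows that $\bar{\mathcal C}$ has a non-degenerate maximum at the identity.

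Give $K$ a bi-invariant metric, and let $|k|$ be the distance from the identity. We use exponential coordinates on the balls $\mathcal B_\rho=\{|k|\le\rho\}$. Choose $\rho,\lambda>0$ so that
$$\operatorname{Hess}\bar{\mathcal C}\le-2\lambda\quad\text{on }\mathcal B_{2\rho}. \tag{3.5}$$
We call the part of $\Sigma$ that enters (3.4) for $k\in\mathcal B_{2\rho}$ the window. The field $\phi_\Sigma$ in the window and the sampled $y(u)$ are the frame variables.

The frame variables commute, so $\mathcal C$ may be treated as a smooth random function. We define the frame $\hat k$ to be its maximiser on $\mathcal B_\rho$, or the identity if the maximiser is not unique. Let $E$ be the projection-valued measure of $\hat k$.

Let $\mathcal A$ be the $*$-algebra of bounded island operators $O$ such that, for $k\in\mathcal B_{2\rho}$, the operator $O_k$ stays in the island, commutes with the frame variables, and is Lipschitz in $k$ in the operator norm. We denote the Lipschitz constant by $\|O\|_{\rm Lip}$. The commutation condition holds for operators that do not involve $\phi$, and for any operator whose translates are spacelike to the window. The dressed operator is
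$$\hat O=\int_{\mathcal B_\rho}O_k\,dE(k). \tag{3.6}$$
It is supported in $I\cup R$ by construction.

Finally, let $\mathcal H_m$ be the space of states with at most $m$ quanta of $\phi$ above $\Omega$, and any state of the other matter. The quanta may occupy any modes, including those that make up the frame.

We will prove the following for all sufficiently large $L$, all $O\in\mathcal A$, and all unit vectors $\Psi\in\mathcal H_m$ with $m\le cL$.

**a)** The map $O\mapsto\hat O$ is a unital $*$-homomorphism.

**b)** For every $\gamma\in K$ with $|\gamma|\le\rho/2$,
$$\big\|\big(\alpha_\gamma(\hat O)-\hat O\big)\Psi\big\|\le2\|O\|\,e^{-cL}. \tag{3.7}$$

**c)** The dressed operator acts like the original one:
$$\big\|(\hat O-O)\Psi\big\|\le C\|O\|_{\rm Lip}\sqrt{\frac{m+1}{L}}. \tag{3.8}$$

### 3.3 Fluctuations of the overlap

All the estimates come from one random variable,
$$Z=\sup_{\mathcal B_{2\rho}}\Big(|\nabla(\mathcal C-\bar{\mathcal C})|+\|\operatorname{Hess}(\mathcal C-\bar{\mathcal C})\|\Big). \tag{3.9}$$
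Let $\|\cdot\|_p$ be the $L^p$ norm for the Gaussian distribution of the frame variables in $\Omega$. We claim that
$$\|Z\|_p\le C\sqrt{p/L},\qquad2\le p\le L. \tag{3.10}$$

Any derivative of $\mathcal C$ at a point of $\mathcal B_{2\rho}$ is a finite sum, with bounded coefficients, of terms $L^{-1}\int d\mu\,x_a^{(j)}(u+s)y_b(u)$. Regard the two factors as Gaussian vectors in $L^2(\mu)$, and write them as $Az$ and $Bz$, where $z$ is a sequence of independent standard Gaussians.

The covariance operator of a stationary process restricted to $[0,L]$ is bounded by the supremum of its spectral density. When $\mu$ is discrete, the density is first summed over frequencies differing by multiples of $2\pi/T$. Hence $\|A\|,\|B\|\le C$. Stationarity also gives $\operatorname{tr}BB^T\le CL$. Diagonalising the symmetric part of $A^TB$, we can write the fluctuation of $Az\cdot Bz$ as
$$Y=\sum_i\nu_i(z_i^2-1),\qquad|\nu_i|\le C,\qquad\sum_i\nu_i^2\le CL. \tag{3.11}$$

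For $|a|\le1/4$ we have $\langle e^{a(z_i^2-1)}\rangle=e^{-a}(1-2a)^{-1/2}\le e^{2a^2}$. It follows that $\langle e^{\pm\theta Y}\rangle\le e^{CL\theta^2}$ for $0<\theta\le c$. Now use the inequality
$$|Y|^p\le\left(\frac p{e\theta}\right)^p\left(e^{\theta Y}+e^{-\theta Y}\right)$$
with $\theta=c\sqrt{p/L}$. This gives $\|Y\|_p\le C\sqrt{pL}$. So for every multi-index $\mathbf j$, uniformly on $\mathcal B_{2\rho}$,
$$\|\partial^{\mathbf j}(\mathcal C-\bar{\mathcal C})(k)\|_p\le C_{\mathbf j}\sqrt{p/L}. \tag{3.12}$$
By the Sobolev inequality on the fixed ball $\mathcal B_{2\rho}$,
$$Z\le C\sum_{|\mathbf j|\le\dim K+3}\int dk\,|\partial^{\mathbf j}(\mathcal C-\bar{\mathcal C})|.$$
Minkowski's inequality then yields (3.10).

Set $\delta=\lambda\min(1,\rho/2)$. Markov's inequality gives ${\rm Prob}(Z>\delta)\le(C\sqrt{p/L}/\delta)^p$. Taking $p$ to be a small enough multiple of $L$, we find
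$${\rm Prob}(Z>\delta)\le e^{-c_1L}. \tag{3.13}$$

Next we pass to excited states. The Hilbert space is the tensor product of the $L^2$ space of the frame variables with a second factor $\mathcal H'$. In this representation, $\Psi\in\mathcal H_m$ is an $\mathcal H'$-valued polynomial of degree at most $m$.

Let $T_a$ be the operator that multiplies Hermite polynomials of degree $j$ by $a^j$. Nelson's hypercontractivity theorem [20] states that $\|T_aF\|_q\le\|F\|_2$ for $q\ge2$ and $a=(q-1)^{-1/2}$. It extends to vector-valued $F$, because $T_a$ has a positive kernel and so $|T_aF|\le T_a|F|$. Applying it to $F=T_a^{-1}\Psi$ gives
$$\|\Psi\|_q\le(q-1)^{m/2}. \tag{3.14}$$

Let $P$ be the projector onto $Z\le\delta$. For $m\le cL$ with $c$ small enough, Hölder's inequality implies
$$\|(1-P)\Psi\|\le{\rm Prob}(Z>\delta)^{1/4}\,\|\Psi\|_4\le3^{m/2}e^{-c_1L/4}\le e^{-cL}. \tag{3.15}$$
We apply Hölder's inequality once more, with $p=2m+4$ and $q=(2m+4)/(m+1)$. For this choice $(q-1)^{m/2}\le e$, so
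$$\|Z\Psi\|\le\|Z\|_p\|\Psi\|_q\le C\sqrt{(m+1)/L}. \tag{3.16}$$

### 3.4 Gauge-invariant operators

Suppose that $Z\le\delta$. By (3.5), $\operatorname{Hess}\mathcal C\le-\lambda$ on $\mathcal B_{2\rho}$, so $\mathcal C$ has a unique maximiser $k_*$ there. Its coordinate vector $\theta_*$ satisfies
$$0\le\theta_*\cdot\nabla\mathcal C(\theta_*)\le Z|\theta_*|-\lambda|\theta_*|^2. \tag{3.17}$$
Thus $|k_*|\le Z/\lambda\le\rho/2$, and $\hat k=k_*$. If instead $Z>\delta$, then $|\hat k|\le\rho\le\rho Z/\delta$. In either case,
$$|\hat k|\le CZ. \tag{3.18}$$

Under $\alpha_\gamma$ the overlap becomes $k\mapsto\mathcal C(\gamma k)$. For $Z\le\delta$ and $|\gamma|\le\rho/2$, the set $\gamma\mathcal B_\rho$ contains $k_*$ and is contained in $\mathcal B_{2\rho}$. The transformed overlap therefore has the unique maximiser $\gamma^{-1}k_*$ on $\mathcal B_\rho$. That is,
$$\alpha_\gamma(\hat k)=\gamma^{-1}\hat k\qquad\text{on the range of }P. \tag{3.19}$$

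We can now prove the three statements.

For a), partition $\mathcal B_\rho$ into small sets $\Delta_i$ and pick $k_i\in\Delta_i$. The $E(\Delta_i)$ are orthogonal projectors that sum to one and commute with every $O_k$. So $O\mapsto\sum_iO_{k_i}E(\Delta_i)$ is a unital $*$-homomorphism. By the Lipschitz condition, these sums converge in norm to (3.6) as the partition is refined.

For b), we have $\alpha_\gamma(O_k)=O_{\gamma k}$, so (3.19) gives $(\alpha_\gamma(\hat O)-\hat O)P=0$. Both operators have norm at most $\|O\|$, and (3.7) follows from (3.15).

For c), we have
$$(\hat O-O)^\dagger(\hat O-O)=\int(O_k-O)^\dagger(O_k-O)\,dE(k)\le\|O\|_{\rm Lip}^2|\hat k|^2. \tag{3.20}$$
Combining this with (3.18) and (3.16) gives (3.8).

Because of a), unitaries are dressed to exact unitaries and commuting operators still commute. The estimates b) and c) also apply directly to products of dressed operators.

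## 4 Dressing to all orders in $G$

Invariance under the background isometries is only the first condition, since the Gauss laws are corrected at every order. In this section we show that the same template deals with all the corrections. On the set of configurations with $Z<\delta$, and for arbitrary $h$, we construct dressed fields that are diffeomorphism invariant as formal power series in $\kappa$.

### 4.1 Relational coordinates

Let $\mathcal U$ be a slab of length $O(L)$, well inside the island, that contains the window and the observables of interest. Let $\mathfrak k$ be the space of Killing vectors, with basis $\xi_a$. In Appendix A we construct a projection $\Pi$ from vector fields onto $\mathfrak k$, and a linear map $\Lambda$ from perturbations of $g$ on $\mathcal U$ to vector fields on $\mathcal U$. They satisfy
$$\Lambda(\mathcal L_\xi g_0)=(1-\Pi)\xi,\qquad\Pi\Lambda=0,\qquad\|\Lambda h\|_{C^q}\le C_qL\,\|h\|_{C^{q+2}}. \tag{4.1}$$
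No boundary condition is imposed on $\xi$ or $h$.

Denote all the fields collectively by $\Phi$. We look for dressed fields of the form
$$\hat\Phi=e^{\mathcal L_V}\hat k^*\Phi,\qquad V=\sum_{j\ge1}\kappa^jV_j, \tag{4.2}$$
subject to the conditions
$$\Lambda(\hat g-g_0)=0,\qquad\int_\Sigma J\,\mathcal L_{\xi_a}\hat\phi=0. \tag{4.3}$$
The first condition uses the geometry to fix all but $\dim K$ of the gauge parameters. The second uses the radiation to fix the rest.

Both hold at order $\kappa^0$, since $\hat k$ is an isometry and a critical point of $\mathcal C$. At order $\kappa^j$, writing $\Pi V_j=v_j^b\xi_b$, they become
$$(1-\Pi)V_j=-\Lambda\mathcal E_j,\qquad M_{ab}v_j^b=-\int_\Sigma J\,\mathcal L_{\xi_a}\Big(\mathcal L_{(1-\Pi)V_j}\hat k^*\phi+\mathcal E'_j\Big). \tag{4.4}$$
Here $M_{ab}=\int_\Sigma J\,\mathcal L_{\xi_a}\mathcal L_{\xi_b}\hat k^*\phi$, and
$$\mathcal E_j=\sum_{l\ge2}\frac1{l!}\sum_{i_1+\dots+i_l=j}\mathcal L_{V_{i_1}}\cdots\mathcal L_{V_{i_l}}g_0+\sum_{l\ge0}\frac1{l!}\sum_{i_1+\dots+i_l=j-1}\mathcal L_{V_{i_1}}\cdots\mathcal L_{V_{i_l}}\hat k^*h. \tag{4.5}$$
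The term $\mathcal E'_j$ is the first of these sums with $g_0$ replaced by $\hat k^*\phi$. Both involve only $V_i$ with $i<j$.

The first equation in (4.4) is consistent because $\Pi\Lambda=0$, and it determines $(1-\Pi)V_j$. The matrix $M$ is the Hessian of $\mathcal C$ at $\hat k$ in a left-invariant basis, so $\|M^{-1}\|\le C$ when $Z<\delta$. The second equation therefore determines $\Pi V_j$. By induction, (4.3) has exactly one solution of the form (4.2). Each coefficient depends only on the radiation and on the fields in $\hat k(\mathcal U)$.

The same holds if the fields are themselves power series in $\kappa$, with $\hat k$ computed from their leading terms, since this only adds known terms to (4.4). The result agrees with the Taylor expansion of the previous solution. This follows from uniqueness, because an $O(\kappa)$ change in $\hat k$ can be absorbed into $V$.

Now apply a gauge transformation $\Phi'=e^{\mathcal L_\zeta}\Phi$, where $\zeta=O(\kappa)$ is arbitrary and may be Killing. The template is unchanged, and so is the leading term $\hat k$ of the frame. The Baker–Campbell–Hausdorff formula gives a formal vector field $V'=O(\kappa)$ with $e^{\mathcal L_{V'}}=e^{\mathcal L_V}e^{-\mathcal L_{\hat k^*\zeta}}$. Then
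$$e^{\mathcal L_{V'}}\hat k^*\Phi'=e^{\mathcal L_V}\hat k^*\Phi. \tag{4.6}$$
So $V'$ solves (4.3) for the transformed fields, and uniqueness gives $\hat\Phi'=\hat\Phi$.

It follows that, for any smooth functional $O$ of the matter fields and the metric in $\mathcal U$, the observable $O[\hat\Phi]$ is diffeomorphism invariant and supported in $I\cup R$ to all orders in $G$. For a matter observable its leading term is $O_{\hat k}$, the dressing of Section 3. If there are no Killing vectors, the second condition in (4.3) is absent and the radiation drops out, which is the situation of [5].

### 4.2 Long windows

The frame improves as $L$ grows, but the gravitational part of the dressing becomes longer. Its growth is controlled by
$$\|V_j\|_{C^q}\le L^{2j-1}\,\mathcal P_{j,q}. \tag{4.7}$$
Here $\mathcal P_{j,q}$ is a polynomial, independent of $L$, in $\int|J|$ and in the suprema of finitely many derivatives of $h$ and $\phi$. The quantity $\int|J|\le CL^{-1}\int d\mu\,|y|$ has all its moments bounded uniformly in $L$.

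To prove (4.7), assume it for $i<j$. A term in the first sum of (4.5) is then $O(L^{2j-l})$ with $l\ge2$, and a term in the second is $O(L^{2j-2-l})$ with $l\ge0$. So $\mathcal E_j$ and $\mathcal E'_j$ are $O(L^{2j-2})$. Applying $\Lambda$ costs one power of $L$, and solving for $v_j^b$ costs none. This completes the induction.

The expansion parameter is thus at worst $\kappa L^2$. We may choose
$$L\sim G^{-a},\qquad0<a<1/4. \tag{4.8}$$
Then $\kappa L^2\to0$, the violation (3.7) is smaller than every power of $G$, and the resolution (3.8) is $O(G^{a/2})$ in thermal units. The window occupies a vanishing fraction of the island, and can be placed next to the operator being dressed. The age of the black hole therefore enters none of the bounds.

### 4.3 Subtleties

**Quantisation.** The identities above relate functionals of the fields. To obtain polynomial insertions for the path integral, Taylor expand $\hat k$ and $M^{-1}$ in the derivatives of $\mathcal C-\bar{\mathcal C}$ at the identity. Each of these is $O(L^{-1/2})$ by (3.12). A gauge variation lowers the degree in these variables by at most one, so we get a double series in $\kappa$ and $L^{-1/2}$ that is invariant to all orders.

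Like [5], we assume that composite operators can be renormalised without a diffeomorphism anomaly. Moreover, (4.7) bounds the kernels in the dressed observable, and not the propagators with which they are contracted. The choice (4.8) therefore presumes that ordinary perturbation theory is valid across the window. We have proved the exponential estimate (3.7) only at order $G^0$, and make no claim beyond perturbation theory in $G$.

**Evaporation.** Across the window, the mass of an evaporating black hole changes by a fraction $O(GL)$. This contributes $O(\kappa L)\ll1$ to $h$, so it is covered by the expansion around a static background. We rely here on the usual adiabatic description, in which the fields are locally in the Unruh state on each branch of definite black hole mass and position.

**Which charges commute?** The dressed operators commute with the charges of the remaining black hole, such as both boundary Hamiltonians in [8]. They do not commute with the total energy including $R$, because the template does not. This is the behaviour required of an operator that is to be reconstructed on the radiation.

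**Other backgrounds.** Section 4.1 used neither spherical symmetry nor free fields. It needs only a template whose overlap has a non-degenerate critical point on the symmetry group. Our other assumptions served to prove that such a point exists and fluctuates little. We have not checked this for rotating black holes.

## 5 How accurate can a dressing be?

One might hope that a more elaborate use of the radiation would beat (3.8). In this section we show that it cannot. We again work at order $G^0$, and it is enough to consider time translations.

### 5.1 A lower bound

Let the available radiation consist of independent free bosonic channels $i=1,2,\dots$, with occupation numbers $N_i(\omega)\le n(\omega)$. Define
$$\sigma^2=\sum_i\int_0^\infty\frac{d\omega}{2\pi}\,\omega^2N_i(1+N_i),\qquad\mathcal F_i=\int_0^\infty d\omega\,(\omega+\omega^2)N_i. \tag{5.1}$$
Thus $\sigma^2$ is the variance of the radiated energy per unit time. We assume that $\sum_ii\,\mathcal F_i<\infty$. This is automatic for finitely many channels. It also allows all partial waves of a massless field in the Unruh state on Schwarzschild, whose emission is exponentially suppressed at large $\ell$ by the centrifugal barrier [21].

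Let $O$ be a bounded self-adjoint interior operator. Let $\Psi$ be a fixed unit vector that agrees with $\Omega$ on these channels and lies in the domain of the total Killing generator $H$. Suppose that $v=\frac d{ds}\langle O_s\rangle_\Psi\big|_{s=0}$ exists.

Now consider any uniformly bounded family of self-adjoint operators $\tilde O_L$, built from the entire interior and from the radiation within an $O(1)$ distance of $[0,L]$. We ask only for a weak form of the Gauss law: for some fixed $s_0>0$,
$$\eta_L=\sup_{|s|\le s_0}\big|\langle\alpha_s(\tilde O_L)-\tilde O_L\rangle_\Psi\big|=o(1/L). \tag{5.2}$$
We will show that
$$\liminf_{L\to\infty}\sqrt L\,\big\|(\tilde O_L-O)\Psi\big\|\ge\frac{|v|}{2\sigma}. \tag{5.3}$$

The idea is that translating the interior alone is the same as translating everything and then moving the radiation back. Choose $w\in C_c^\infty$ equal to one on $[-\epsilon,1+\epsilon]$, with $\int w^2\le1+3\epsilon$. Set $L_i=L$ for $i\le i_0$ and $L_i=iL$ for $i>i_0$, and define
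$$Q=\sum_i\int du\,w(u/L_i)\big(T_i(u)-\langle T_i\rangle_\Omega\big). \tag{5.4}$$
Here $T_i={:}(\partial_u\phi_{R,i})^2{:}$ is the energy flux. A channel in a left exterior, where Killing time runs backwards, enters with a minus sign.

The operator $Q$ commutes with the interior and generates translations on the radiation that $\tilde O_L$ uses. For $|s|\le s_0$ and large $L$, the map $\alpha_s$ therefore acts on $O$ and $\tilde O_L$ as conjugation by $W_s=e^{isH}e^{-isQ}$.

The current $\partial_u\phi_{R,i}$ has spectral density $A_i(\omega)=\frac12|\omega|\big(N_i(|\omega|)+\theta(\omega)\big)$, where $\theta$ is the step function. Wick's theorem gives
$$\|Q\Psi\|^2=\sum_iL_i\int\frac{d\nu}{2\pi}|\hat w(\nu)|^2B_i(\nu/L_i),\qquad B_i(\nu)=2\int\frac{d\omega}{2\pi}A_i(\omega)A_i(\nu-\omega). \tag{5.5}$$
Each $B_i$ is continuous, and $\sum_iB_i(0)=\sigma^2$. Separating the vacuum part of $A_i$ and using $\omega N_i\le1$, we find
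$$B_i(\nu)\le C\big(|\nu|^3+\mathcal F_i(1+|\nu|)\big).$$
By dominated convergence, the channels $i\le i_0$ contribute at most $(1+3\epsilon)\sigma^2L+o(L)$ to (5.5). The others contribute at most $C_w\sum_{i>i_0}(L_i^{-2}+\mathcal F_iL_i)$. For $i_0$ large enough, it follows that
$$\limsup_{L\to\infty}\|Q\Psi\|^2/L\le(1+4\epsilon)\sigma^2. \tag{5.6}$$

Set $\Delta=\|H\Psi\|+\|Q\Psi\|$, so that $\|W_s^\dagger\Psi-\Psi\|\le|s|\Delta$. Comparing the expectation values of $\tilde O_L-O$ in $W_s^\dagger\Psi$ and in $\Psi$ gives
$$\big|\langle O_s-O\rangle_\Psi\big|\le\eta_L+2|s|\Delta\,\|(\tilde O_L-O)\Psi\|+s^2\Delta^2\|\tilde O_L-O\|. \tag{5.7}$$
Choose $s$ with $\eta_L\ll s\ll1/L$, and divide by $s$. The left side tends to $|v|$, while the first and last terms on the right tend to zero. Using (5.6) and then sending $\epsilon\to0$ proves (5.3).

If $\tilde O_L$ does not use the radiation, we can take $Q=0$. Whenever $\eta_L\to0$, choosing $\eta_L\ll s\ll1$ in (5.7) gives
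$$\liminf_{L\to\infty}\big\|(\tilde O_L-O)\Psi\big\|\ge\frac{|v|}{2\|H\Psi\|}. \tag{5.8}$$
So on these backgrounds an operator with $v\ne0$ cannot be dressed within the interior alone, however long the island is.

### 5.2 An explicit example

We now restore $\beta$ and turn to the example raised in [5]: the two-sided JT black hole in equilibrium with baths [8]. Let $\phi=\phi_+(X^+)+\phi_-(X^-)$ be a massless scalar in the vacuum of the Kruskal coordinates $X^\pm$. The surface $\Sigma$ is $X^\pm=x_0e^{\pm2\pi t/\beta}$.

For the radiation we use the sum of the outgoing fields in the two baths,
$$\phi_R(u)=\phi_+\big(-x_0e^{2\pi u/\beta}\big)+\phi_-\big(-x_0e^{-2\pi u/\beta}\big). \tag{5.9}$$
Up to constants, which drop out of (3.1), the correlators are
$$\begin{aligned}\langle\phi_\Sigma(t)\phi_\Sigma(0)\rangle=\langle\phi_R(t)\phi_R(0)\rangle&=-\frac1{2\pi}\log\Big|\sinh\frac{\pi t}\beta\Big|,\\ \langle\phi_\Sigma(t)\phi_R(0)\rangle&=-\frac1{2\pi}\log\cosh\frac{\pi t}\beta.\end{aligned} \tag{5.10}$$
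Their Fourier transforms are, respectively,
$$A(\omega)=\frac{\coth(\beta\omega/2)}{2\omega},\qquad B(\omega)=\frac1{2\omega\sinh(\beta\omega/2)}, \tag{5.11}$$
and these satisfy $A^2-B^2=1/(4\omega^2)$.

Since $A$ is even, the operators $\phi_R(u)$ commute, and we may take $d\mu=du$. Choose $f_1$ and $f_2$ even, and set $q=\hat f_1\hat f_2$. Then $b'(0)=0$ and
$$b''(0)=-\frac12\int\frac{d\omega}{2\pi}\frac{\omega\,q(\omega)}{\sinh(\beta\omega/2)}. \tag{5.12}$$
There are no rotations, so Section 3 applies whenever this is negative.

The frame is now a time shift $\hat\tau$. For $Z\le\delta$, expanding $\mathcal C'(\hat\tau)=0$ and using (3.18) gives
$$\hat\tau=-\mathcal C'(0)/b''(0)+O(Z^2). \tag{5.13}$$
This also holds for $Z>\delta$, since both displayed terms are $O(Z)$. By (3.10), the remainder is $O(1/L)$ in $L^2$ norm. For the leading term, Wick's theorem and Parseval's identity give
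$$\lim_{L\to\infty}L\,\langle\mathcal C'(0)^2\rangle=\int\frac{d\omega}{2\pi}\,\omega^2q^2(A^2-B^2)=\frac14\int\frac{d\omega}{2\pi}\,q^2. \tag{5.14}$$
The Cauchy–Schwarz inequality then yields
$$\lim_{L\to\infty}L\langle\hat\tau^2\rangle=\frac{\int\frac{d\omega}{2\pi}q^2}{\Big(\int\frac{d\omega}{2\pi}\frac{\omega q}{\sinh(\beta\omega/2)}\Big)^2}\ \ge\ \left(\int\frac{d\omega}{2\pi}\frac{\omega^2}{\sinh^2(\beta\omega/2)}\right)^{-1}=\frac{3\beta^3}{4\pi}. \tag{5.15}$$

We approach equality by letting $q\to\omega/\sinh(\beta\omega/2)$ in $L^2$. This is possible with admissible smearing functions. The allowed $\hat f_1$ are dense among real even $L^2$ functions, and remain dense after multiplication by a fixed $\hat f_2$, which is bounded and non-zero almost everywhere.

On the other hand, the radiation we have used consists of two thermal channels. For these, (5.1) gives
$$\sigma^2=\frac\pi{3\beta^3},\qquad\frac1{4\sigma^2}=\frac{3\beta^3}{4\pi}. \tag{5.16}$$
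This is the same constant as in (5.15).

To see that it is the optimal constant for operators, let $O$ be a self-adjoint operator of the other matter with norm derivative $\dot O$. Let $\Psi$ range over states in which only that matter is excited. By (3.20) and (5.15), our dressing can make $\limsup\sqrt L\,\|(\hat O-O)\Psi\|$ no larger than any number above $\|\dot O\|/(2\sigma)$, for all these states at once. By (5.3), no dressing achieves a smaller constant, because $\sup_\Psi|\langle\dot O\rangle_\Psi|=\|\dot O\|$.

The two channels carry a thermal entropy $S_{\rm rad}=\pi L/(3\beta)$. At large $L$, the best possible resolution for an island operator dressed to this radiation is therefore
$$\Delta\tau=\frac{\beta}{2\sqrt{S_{\rm rad}}}. \tag{5.17}$$

## A Inverting the Killing operator

Here we construct the operator $\Lambda$ of (4.1). Write $\mathsf D\xi=\mathcal L_\xi g_0$, so that $\mathfrak k=\ker\mathsf D$. All norms are defined using a $K$-invariant Riemannian metric.

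First consider a slab of fixed size, and let $\Pi$ be the $L^2$ projection onto $\mathfrak k$. For any vector field, set $h_{\mu\nu}=2\nabla_{(\mu}\xi_{\nu)}$ and $\varpi_{\mu\nu}=\nabla_{[\mu}\xi_{\nu]}$. The Ricci and first Bianchi identities give the Killing transport equations [22] with a source,
$$\nabla_\mu\xi_\nu=\varpi_{\mu\nu}+\tfrac12h_{\mu\nu},\qquad\nabla_\mu\varpi_{\nu\rho}=-R_{\nu\rho\mu}{}^\sigma\xi_\sigma+\nabla_{[\nu}h_{\rho]\mu}. \tag{A.1}$$
Along any path, these are linear ordinary differential equations for $(\xi,\varpi)$.

Cover the slab by finitely many patches, each with a smooth family of paths from a common base point. Integrate (A.1) along these paths, and combine the results with a partition of unity. This gives
$$\xi=\mathsf A\mathsf D\xi+\mathsf B\xi. \tag{A.2}$$
The linear operator $\mathsf A$ is defined on arbitrary perturbations and loses one derivative. The operator $\mathsf B$ depends only on $(\xi,\varpi)$ at the base point, so its range $\mathcal W$ is finite dimensional.

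Let $\mathsf N$ be the $L^2$ projection onto $\mathsf D\mathcal W$, followed by a right inverse of $\mathsf D:\mathcal W\to\mathsf D\mathcal W$. Modulo $\mathfrak k$, we have
$$\mathsf B\xi=\mathsf N\mathsf D\mathsf B\xi=\mathsf N(1-\mathsf D\mathsf A)\mathsf D\xi.$$
Hence the operator
$$\Lambda_0=(1-\Pi)(\mathsf A+\mathsf N-\mathsf N\mathsf D\mathsf A) \tag{A.3}$$
satisfies $\Lambda_0\mathsf D=1-\Pi$ and loses at most two derivatives.

We cannot simply use (A.3) on a long slab, since solutions of (A.1) might grow exponentially with its length. Instead, write $\mathcal U$ as a union of $O(L)$ cells $\mathcal U_i=\{|t-i|\le1,\ r_1\le r\le r_2\}$. Let $\Lambda_i$ and $\Pi_i$ be the time translates of the operators just constructed on $\mathcal U_0$. Let $\Pi'_i$ be the $L^2$ projection onto $\mathfrak k$ on the overlap $\mathcal U_i\cap\mathcal U_{i+1}$.

Given $h$, define Killing vectors $\eta_i$ by
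$$\eta_0=0,\qquad\eta_{i+1}-\eta_i=\Pi'_i(\Lambda_ih-\Lambda_{i+1}h). \tag{A.4}$$
Take a partition of unity $\chi_i(t)$ subordinate to the cells, with uniformly bounded derivatives, and set
$$\Lambda h=(1-\Pi_0)\sum_i\chi_i\,(\Lambda_ih+\eta_i). \tag{A.5}$$

If $h=\mathsf D\xi$, then $\Lambda_ih=\xi-\Pi_i\xi$, and (A.4) gives $\eta_i=\Pi_i\xi-\Pi_0\xi$. Thus $\Lambda h=(1-\Pi_0)\xi$. For general $h$, each $\eta_i$ is a sum of $O(L)$ Killing vectors of size $O(\|h\|_{C^2})$. These commute with $\partial_t$, so their norms are the same in every cell. This proves all three properties in (4.1), with $\Pi=\Pi_0$.

## References

[1] S. W. Hawking, *Particle creation by black holes*, Commun. Math. Phys. 43 (1975) 199.

[2] G. Penington, *Entanglement wedge reconstruction and the information paradox*, arXiv:1905.08255.

[3] A. Almheiri, N. Engelhardt, D. Marolf and H. Maxfield, *The entropy of bulk quantum fields and the entanglement wedge of an evaporating black hole*, arXiv:1905.08762.

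[4] H. Geng, A. Karch, C. Perez-Pardavila, S. Raju, L. Randall, M. Riojas and S. Shashi, *Inconsistency of islands in theories with long-range gravity*, arXiv:2107.03390.

[5] S. Antonini, C.-H. Chen, H. Maxfield and G. Penington, *An apologia for islands*, arXiv:2506.04311.

[6] Å. Folkestad, *Subregion independence in gravity*, arXiv:2311.09403.

[7] M.-S. Seo, *Implication of dressed form of relational observable on von Neumann algebra*, arXiv:2603.25990.

[8] A. Almheiri, R. Mahajan and J. Maldacena, *Islands outside the horizon*, arXiv:1910.11077.

[9] E. Bahiru, A. Belin, K. Papadodimas, G. Sarosi and N. Vardian, *Holography and localization of information in quantum gravity*, arXiv:2301.08753.

[10] H. Geng, *The mechanism behind the information encoding for islands*, arXiv:2502.08703.

[11] H. Geng, *Closed universe, quantum entanglement and observers*, arXiv:2610.10667.

[12] C. H. Knapp and G. C. Carter, *The generalized correlation method for estimation of time delay*, IEEE Trans. Acoust. Speech Signal Process. 24 (1976) 320.

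[13] J.-L. Gervais and B. Sakita, *Extended particles in quantum field theories*, Phys. Rev. D 11 (1975) 2943.

[14] L. Loveridge, T. Miyadera and P. Busch, *Symmetry, reference frames, and relational quantities in quantum mechanics*, arXiv:1703.10434.

[15] S. B. Giddings, D. Marolf and J. B. Hartle, *Observables in effective gravity*, hep-th/0512200.

[16] R. Brunetti, K. Fredenhagen, T.-P. Hack, N. Pinamonti and K. Rejzner, *Cosmological perturbation theory and quantum gravity*, arXiv:1605.02573.

[17] M. Ozawa, *Conservation laws, uncertainty relations, and quantum limits of measurements*, Phys. Rev. Lett. 88 (2002) 050402.

[18] V. Moncrief, *Spacetime symmetries and linearization stability of the Einstein equations. I*, J. Math. Phys. 16 (1975) 493.

[19] W. G. Unruh, *Notes on black-hole evaporation*, Phys. Rev. D 14 (1976) 870.

[20] E. Nelson, *The free Markoff field*, J. Funct. Anal. 12 (1973) 211.

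[21] D. N. Page, *Particle emission rates from a black hole: massless particles from an uncharged, nonrotating hole*, Phys. Rev. D 13 (1976) 198.

[22] R. Geroch, *Limits of spacetimes*, Commun. Math. Phys. 13 (1969) 180.
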